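\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A$'$}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\hs}{h_{\rm spec}^\bot(\Sigma)}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\Mmax}{M_{\rm max}}
\newcommand{\dd}{\,{\rm d}}

\title[Maximizing measures on non-Markov shifts]
{Maximizing measures on non-Markov shifts:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shinoda, Takahasi and Yamamoto proved a dichotomy for continuous functions
on a subshift whose obstruction entropy to specification is less than its
topological entropy. For a generic function all maximizing measures have
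small entropy, while a function that has a maximizing measure of large
entropy can be perturbed to have uncountably many, all ergodic and fully
supported. We give a short, self-contained proof that needs neither
equilibrium states nor the Bishop--Phelps theorem. Both halves follow from
one statement, in which the entropy of the new maximizing measures is
prescribed exactly.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $X$. Write
$M(X,T)$ for its invariant Borel probability measures, with the weak*
topology, and $C(X)$ for the real continuous functions, with the supremum
norm $\|\cdot\|$. The objects of study in ergodic optimization are the
number
\[
\Lambda(f)=\max\left\{\int f\dd\mu\colon\mu\in M(X,T)\right\},
\qquad f\in C(X),
\]
and the set $\Mmax(f)$ of measures at which the maximum is reached, the
{\it $f$-maximizing measures}. See \cite{Jen19} for a survey.

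For systems with enough hyperbolicity, the maximizing measure of a generic
continuous function has full support, by Bousch and Jenkinson \cite{BJ02},
and zero entropy, by Br\'emont \cite{Bre08}. Morris \cite{Mor10} derived
both facts from a principle that transfers generic properties of measures to
generic functions. In the opposite direction, Shinoda \cite{Shi18} found, on
every mixing Markov shift, a dense set of functions with uncountably many
fully supported ergodic maximizing measures of positive entropy.

Shinoda, Takahasi and Yamamoto \cite{STY} extended these results to
subshifts with the non-uniform specification of Climenhaga and Thompson
\cite{CT12,CT13,CT14}. Their proof builds a path of equilibrium states,
using the uniqueness theorem and Gibbs estimates of \cite{CT13} and a zero
temperature limit. It then applies Morris's principle and Israel's version
of the Bishop--Phelps theorem \cite{Isr79}. The extension to flows by Liu,
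Wang and Wu \cite{LWW} takes the same route, and paths of measures are also
combined with the Bishop--Phelps theorem in \cite[\S7.2]{HLT}. The purpose
of this paper is to prove the theorem of \cite{STY} without these tools.

\subsection{Statements of the results}
Below, $h(\mu)$ is the entropy of an invariant measure, $\htop$ is
topological entropy, and $\hs$ is the obstruction entropy to specification,
defined in \S\ref{obst-sec}. Subshifts may be one-sided or two-sided.

\begin{thmA}[{\cite[Theorem~A]{STY}}]
Suppose that a subshift $\Sigma$ and a number $H$ satisfy
$\hs\leq H<\htop(\Sigma)$. Let $\mathscr R_H$ consist of those
$f\in C(\Sigma)$ all of whose maximizing measures have entropy at most $H$.
\begin{itemize}
\item[(a)] $\mathscr R_H$ is a dense $G_\delta$ subset of $C(\Sigma)$.
\item[(b)] Every $f\in C(\Sigma)\setminus\mathscr R_H$ is a uniform limit of
continuous functions, each of which has uncountably many fully supported
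ergodic maximizing measures of entropy greater than $H$.
\end{itemize}
\end{thmA}

We obtain the two parts from the following sharper statement, taking $c=H$
for (a) and $c$ slightly larger than $H$ for (b).

\begin{thmAp}
Let $\Sigma$ be a subshift, let $c\geq\hs$, and let $f\in C(\Sigma)$ have a
maximizing measure of entropy greater than $c$. Then arbitrarily close to
$f$ there is $g\in C(\Sigma)$ such that $\Mmax(g)$ contains a Cantor set of
fully supported ergodic measures of entropy exactly $c$.
\end{thmAp}

\subsection{Structure of the paper}
The proof has three ingredients.

The first is an approximation of ergodic measures
(Proposition~\ref{approx}), obtained by gluing typical words. The gluing
follows \cite[\S2.5]{STY} and belongs to the tradition of Katok's horseshoes
\cite{Kat80}. We change it in two ways. The prefix and suffix counts of
\cite{STY} are replaced by the Borel--Cantelli lemma, which gives an
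analogue for ergodic measures of the fact, from \cite{CT12,CT14}, that most
words have short prefixes and suffixes. We also insert a prescribed word
between the glued words, so that the new measure charges its cylinder.

The second is Baire's theorem, which then gives full support, exact entropy
and uncountability all at once (Corollary~\ref{cantor}). This takes the
place of the thermodynamic formalism. Category arguments of this kind go
back to Sigmund \cite{Sig70}, and were used to prescribe entropy by Sun
\cite{Sun} and by Dong, Hou and Tian \cite{DHT}.

The third is Lemma~\ref{truncate}: a compact set of nearly maximizing
ergodic measures becomes maximizing after a small perturbation. The idea of
perturbing along a nearly maximizing family is Shinoda's \cite{Shi18}. The
case of one measure is known from \cite{Mor10} (see also \cite[\S2.3]{YZ}),
and Jenkinson \cite{Jen06} realized compact sets of ergodic measures with no
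control on the norm. Our proof just truncates Birkhoff averages.

The first two ingredients occupy \S2. The third, and the proofs of the
theorems, are in \S3.

\section{Preliminaries}
We fix notation in \S\ref{words-sec} and \S\ref{obst-sec}, and construct all
the measures we need in \S\ref{approx-sec}.

\subsection{Words and measures}\label{words-sec}
Let $\Sigma$ be a subshift over a finite alphabet $A$, with shift map
$\sigma$. Its language $\mathcal L=\mathcal L(\Sigma)$ consists of the words
occurring in points of $\Sigma$, the empty word included. We write $|w|$ for
the length of a word, $\mathcal D_n$ for the words of length $n$ in a
collection $\mathcal D$, and $\mu[w]$ for the measure of the cylinder
$\{x\colon x_1\cdots x_{|w|}=w\}$. An invariant measure is fully supported
if and only if $\mu[w]>0$ for all $w\in\mathcal L$.

We use the following textbook facts; see \cite[Chapter~8]{Wal82},
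\cite[Proposition~1.3]{Phe01} and \cite[Chapter~6]{Pet83}.
\begin{itemize}
\item $M(\Sigma,\sigma)$ is compact, convex and metrizable, and the ergodic
measures form a $G_\delta$ subset of it.
\item Entropy is affine and upper semicontinuous on $M(\Sigma,\sigma)$, and
$h(\mu)$ is the average of the entropies of the ergodic components of $\mu$.
\item A non-empty subshift $Y$ carries an ergodic measure whose entropy is
$\htop(Y)=\lim_n\frac1n\log\#\mathcal L_n(Y)$.
\item (Shannon--McMillan--Breiman) If $\mu$ is ergodic, then
$-\frac1n\log\mu[x_1\cdots x_n]$ tends to $h(\mu)$ for $\mu$-a.e.\ $x$.
\end{itemize}

Let $\hat\Sigma\subset A^{\mathbb Z}$ be the set of two-sided sequences
whose subwords all belong to $\mathcal L$. This is $\Sigma$ itself or its
natural extension. Identifying measures that have the same values $\mu[w]$
gives a homeomorphism between $M(\Sigma,\sigma)$ and $M(\hat\Sigma,\sigma)$
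that preserves entropy and ergodicity. In \S\ref{approx-sec} we regard all
measures as measures on $\hat\Sigma$.

\subsection{Decompositions and obstruction entropy}\label{obst-sec}
A {\it decomposition} is a triple
$\mathcal C^p,\mathcal G,\mathcal C^s\subset\mathcal L$ such that each word
of $\mathcal L$ has the form $pvs$ with $p\in\mathcal C^p$,
$v\in\mathcal G$, $s\in\mathcal C^s$. Let $\mathcal G^M$ be the set of words
of $\mathcal L$ that have this form with $|p|,|s|\leq M$. These sets
increase to $\mathcal L$ as $M\to\infty$.

A collection $\mathcal D\subset\mathcal L$ has {\it (W)-specification with
gap size $t$} if any finite sequence $v_1,\ldots,v_k\in\mathcal D$ can be
joined into a word $v_1u_1v_2\cdots u_{k-1}v_k\in\mathcal L$ with all
$|u_j|\leq t$. Call a decomposition {\it admissible} if each $\mathcal G^M$
has (W)-specification, with a gap size that may depend on $M$. Then
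\[
\hs=\inf h(\mathcal C^p\cup\mathcal C^s),\quad\text{where}\quad
h(\mathcal D)=\limsup_{n\to\infty}\frac1n\log\max\{1,\#\mathcal D_n\}
\]
and the infimum is over admissible decompositions. In particular
$\hs\geq0$.

\subsection{Approximating ergodic measures}\label{approx-sec}

\begin{prop}\label{approx}
Let $\mu\in M(\Sigma,\sigma)$ be ergodic with $h(\mu)>\hs$, let
$w\in\mathcal L$, and let $0\leq a<b\leq h(\mu)$. Then every neighborhood
$V$ of $\mu$ contains an ergodic measure $\nu$ with $\nu[w]>0$ and
$a<h(\nu)<b$.
\end{prop}

\begin{cor}\label{cantor}
Let $\mu\in M(\Sigma,\sigma)$ be ergodic and let $\hs\leq c<h(\mu)$. Then
every open neighborhood $V$ of $\mu$ contains a Cantor set of fully
supported ergodic measures of entropy $c$.
\end{cor}

\begin{proof}
Let $E$ be the set of ergodic measures of entropy greater than $c$, and let
$Z$ be its closure. By upper semicontinuity, $h\geq c$ on $Z$, and the sets
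\[
O_{w,k}=\{\nu\in Z\colon\nu[w]>0,\ h(\nu)<c+1/k\}
\qquad(w\in\mathcal L,\ k\in\mathbb N)
\]
are open in $Z$. Apply Proposition~\ref{approx} to any $\lambda\in E$, with
$a=c$ and $b=\min\{c+1/k,h(\lambda)\}$. It shows that $\lambda$ is a limit
of measures in $E\cap O_{w,k}$ that have smaller entropy, and so differ from
$\lambda$. Hence each $O_{w,k}$ is dense in $Z$, and $Z$ has no isolated
points.

The ergodic measures in $Z$ also form a dense $G_\delta$ subset of $Z$. By
Baire's theorem, so does the set $F$ of ergodic measures in
$\bigcap_{w,k}O_{w,k}$. Its members are fully supported and have entropy
$c$. Since $\mu\in Z\cap V$, the set $F\cap V$ is a non-empty Polish space
without isolated points. Every such space contains a Cantor set
\cite[Theorem~6.2]{Kec95}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
We may assume that $w$ is not the empty word. Take an admissible
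decomposition for which $\mathcal C=\mathcal C^p\cup\mathcal C^s$ satisfies
$h(\mathcal C)<h(\mu)$, and fix numbers $\gamma,\alpha$ with
\[
a<\gamma<b,\qquad\max\{\gamma,h(\mathcal C)\}<\alpha<h(\mu).
\]
Call a word $v$ {\it light} if $\mu[v]\leq e^{-\alpha|v|}$.
\medskip

\noindent{\it Step~1: A single $\mathcal G^M$ carries half of the mass.}
Consider the words $x_1\cdots x_i$ and $x_{-i}\cdots x_{-1}$, $i\geq1$, for
$\mu$-a.e.\ $x$. All but finitely many of them are light, by the
Shannon--McMillan--Breiman theorem for $\sigma$ and $\sigma^{-1}$. Only
finitely many are light words of $\mathcal C$, by the Borel--Cantelli lemma,
because $\sum_i\#\mathcal C_i\,e^{-\alpha i}<\infty$. So only finitely many
belong to $\mathcal C$. We can therefore fix $M$ so large that
$w\in\mathcal G^M$ and both sets
\[
P=\bigcup_{i>M}\{x\colon x_1\cdots x_i\in\mathcal C\},\qquad
S=\bigcup_{i>M}\{x\colon x_{-i}\cdots x_{-1}\in\mathcal C\}
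\]
have measure less than $1/4$. If $x_1\cdots x_n\notin\mathcal G^M$, then
this word has a prefix or a suffix in $\mathcal C$ that is longer than $M$,
so $x\in P$ or $\sigma^{n+1}x\in S$. Thus
\begin{equation}\label{half}
\mu\{x\colon x_1\cdots x_n\in\mathcal G^M\}>1/2\quad\text{for all }n\geq1.
\end{equation}

\noindent{\it Step~2: Choosing the words.}
There are $r\in\mathbb N$ and $\varepsilon>0$ such that an invariant measure
$\nu$ lies in $V$ whenever
\begin{equation}\label{nbhd}
\nu[u]>\mu[u]-2\varepsilon\quad\text{for all }u\in A^r.
\end{equation}
(Lower bounds suffice because the masses of these cylinders add up to $1$.)
Call a word $v$ {\it typical} if it is light and every $u\in A^r$ occurs in
it at least $(\mu[u]-\varepsilon)|v|$ times. By the theorems of Birkhoff and
Shannon--McMillan--Breiman, the probability that $x_1\cdots x_n$ is typical
tends to $1$. By \eqref{half}, for large $n$ the typical words of length $n$
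in $\mathcal G^M$ have total mass at least $1/4$. Being light, they number
at least $e^{\alpha n}/4$. Since $\gamma<\alpha$, for large $n$ we can
choose a set $\mathcal W$ of exactly $\lceil e^{\gamma n}\rceil$ of them.
\medskip

\noindent{\it Step~3: Gluing.}
Let $t$ be a gap size for $\mathcal G^M$ and put $\ell=2t+|w|$. Neither
depends on $n$. A {\it block} is a word
\[
vpwq\quad\text{with }v\in\mathcal W\text{ and }|p|,|q|\leq t.
\]
Blocks have lengths between $n$ and $n+\ell$, and there are at most
$N=(\#A+1)^{2t}\#\mathcal W$ of them. The points of $\hat\Sigma$ that are
bi-infinite concatenations of blocks, with the origin placed anywhere, form
a subshift $Y$. We claim that
\begin{equation}\label{entropy}
\frac{\log\#\mathcal W-2\log(t+1)}{n+\ell}\leq\htop(Y)\leq\frac{\log N}{n}.
\end{equation}

A word of length $kn$ in $Y$ is covered by $k+1$ consecutive blocks and
starts in the first of them. Hence $\#\mathcal L_{kn}(Y)\leq(n+\ell)N^{k+1}$,
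which gives the upper bound.

For the lower bound, take any sequence $(v_j)_{j\in\mathbb Z}$ in
$\mathcal W$. By specification, applied to $v_{-m},w,\ldots,v_m,w,v_{m+1}$,
there are blocks $v_jp_jwq_j$, $|j|\leq m$, whose concatenation is in
$\mathcal L$. Each pair $(p_j,q_j)$ has finitely many possible values, so a
diagonal argument gives one choice that works for all $m$. Thus some
$y\in Y$ satisfies
\[
y_1y_2\cdots=v_1p_1wq_1\,v_2p_2wq_2\cdots.
\]
The word $y_1\cdots y_{k(n+\ell)}$ and the $2k$ lengths $|p_j|,|q_j|$,
$1\leq j\leq k$, determine $v_1,\ldots,v_k$. Hence
$(\#\mathcal W)^k\leq(t+1)^{2k}\#\mathcal L_{k(n+\ell)}(Y)$, and
\eqref{entropy} follows.

Let $\nu$ be an ergodic measure on $Y$ with $h(\nu)=\htop(Y)$. Both bounds
in \eqref{entropy} tend to $\gamma$ as $n\to\infty$, so $a<h(\nu)<b$ for
large $n$. Every block contains $w$ and a typical word of length $n$.
Counting occurrences along a point of $Y$, we get from Birkhoff's theorem
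\[
\nu[w]\geq\frac1{n+\ell}>0,\qquad
\nu[u]\geq\frac{(\mu[u]-\varepsilon)n}{n+\ell}\quad(u\in A^r).
\]
For large $n$ this implies \eqref{nbhd}, so $\nu\in V$.
\end{proof}

\section{Proofs of Theorems A and A$'$}
In \S\ref{trunc-sec} we pass from measures to functions. The theorems follow
in \S\ref{pfAp-sec} and \S\ref{pfA-sec}.

\subsection{Truncating Birkhoff averages}\label{trunc-sec}

\begin{lemma}\label{truncate}
Let $T$ be a continuous self-map of a compact metric space $X$, let
$f\in C(X)$ and $\varepsilon>0$. Let $K$ be a non-empty compact set of
ergodic measures with $\int f\dd\nu\geq\Lambda(f)-\varepsilon$ for all
$\nu\in K$. Then $K\subset\Mmax(g)$ for some $g\in C(X)$ with
$\|g-f\|\leq3\varepsilon$.
\end{lemma}

\begin{proof}
Put $\Delta(\varphi)=\Lambda(\varphi)-\min_{\nu\in K}\int\varphi\dd\nu$.
This is a non-negative continuous function of $\varphi\in C(X)$, and
$\Delta(f)\leq\varepsilon$. It is enough to find $f'\in C(X)$ with
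\begin{equation}\label{halve}
\|f'-f\|\leq3\varepsilon/2\quad\text{and}\quad\Delta(f')\leq\varepsilon/2.
\end{equation}
Indeed, repeating this step with $\varepsilon/2,\varepsilon/4,\ldots$ in
place of $\varepsilon$ produces a Cauchy sequence whose limit $g$ satisfies
$\|g-f\|\leq3\varepsilon$ and $\Delta(g)=0$.

Let $m=\Lambda(f)-\varepsilon$ and $f_n=\frac1n\sum_{i=0}^{n-1}f\circ T^i$,
and define
\[
f'=f-(f_n-m)^+,
\]
where $s^+=\max\{s,0\}$. For large $n$ we have
$f_n\leq\Lambda(f)+\varepsilon/2$ on all of $X$, since otherwise a limit of
empirical measures would be an invariant measure with integral greater than
$\Lambda(f)$. This gives the first inequality in \eqref{halve}.

For every invariant measure $\nu$ we have $\int f\dd\nu=\int f_n\dd\nu$, so
\[
\int f'\dd\nu=\int\min\{f_n,m\}\dd\nu=m-D_n(\nu),\quad\text{where }
D_n(\nu)=\int(m-f_n)^+\dd\nu.
\]
Hence $\Lambda(f')\leq m$ and $\Delta(f')\leq\max_KD_n$. The functions $D_n$
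are continuous. They tend to $0$ pointwise on $K$ by the ergodic theorem,
because each $\nu\in K$ is ergodic with $\int f\dd\nu\geq m$. Moreover
$D_{2n}\leq D_n$, because $f_{2n}=(f_n+f_n\circ T^n)/2$ and $s\mapsto s^+$
is convex. By Dini's theorem, $D_{2^j}\to0$ uniformly on $K$. So
\eqref{halve} holds when $n$ is a large power of $2$.
\end{proof}

\subsection{Proof of Theorem~A$'$}\label{pfAp-sec}
Almost every ergodic component of an $f$-maximizing measure is
$f$-maximizing. Hence there is an ergodic $\mu\in\Mmax(f)$ with $h(\mu)>c$.
Given $\varepsilon>0$, the set
\[
V=\left\{\nu\in M(\Sigma,\sigma)\colon
\int f\dd\nu>\Lambda(f)-\varepsilon\right\}
\]
is an open neighborhood of $\mu$. By Corollary~\ref{cantor}, it contains a
Cantor set $K$ of fully supported ergodic measures of entropy $c$. By
Lemma~\ref{truncate}, $K\subset\Mmax(g)$ for some $g$ with
$\|g-f\|\leq3\varepsilon$.\qed

\subsection{Proof of Theorem~A}\label{pfA-sec}
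If $f\notin\mathscr R_H$, then $h(\mu)>H$ for some $\mu\in\Mmax(f)$.
Theorem~A$'$ with any $c\in(H,h(\mu))$ gives (b).

For (a), put
\[
Q_k=\{\lambda\in M(\Sigma,\sigma)\colon h(\lambda)\geq H+1/k\},\quad
U_k=\{f\colon\Mmax(f)\cap Q_k=\emptyset\},
\]
so that $\mathscr R_H=\bigcap_{k\geq1}U_k$. By Baire's theorem it suffices
to show that each $U_k$ is open and dense in $C(\Sigma)$. The set $Q_k$ is
compact and convex, and we may assume that it is non-empty. Then $U_k$ is
defined by the inequality
$\max_{\lambda\in Q_k}\int f\dd\lambda<\Lambda(f)$, so it is open.

Let $f\notin U_k$. By Theorem~A$'$ with $c=H$, there are functions $g$
arbitrarily close to $f$ that have a maximizing measure $\nu$ of entropy
$H$. Since $\nu\notin Q_k$, the Hahn--Banach theorem provides
$\varphi\in C(\Sigma)$ with $\int\varphi\dd\nu>\int\varphi\dd\lambda$ for
all $\lambda\in Q_k$. For every $s>0$, the integral of $g+s\varphi$ against
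$\nu$ is then larger than against any $\lambda\in Q_k$. Thus
$g+s\varphi\in U_k$, and $U_k$ is dense.\qed

\begin{remark}
The argument in \S\ref{pfAp-sec} needs only an ergodic $\mu\in V$ with
$h(\mu)>c$, and so it also gives \cite[Theorem~B]{STY}. There
$\hs=0<\htop(\Sigma)$, and every invariant measure is assumed to be
approximable by ergodic ones with arbitrarily small loss of entropy. For any
$f$, mixing a maximizing measure with a little of a measure of positive
entropy gives a measure in $V$ of positive entropy, hence an ergodic one
$\mu$. Taking $0<c<h(\mu)$, we see that the functions with uncountably many
fully supported ergodic maximizing measures of positive entropy are dense in
$C(\Sigma)$.
\end{remark}

\end{document}
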